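# The ends of $k$-surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith described the ends of the $k$-surface solving a Plateau problem $(S,\varphi)$ when $\varphi$ extends across the punctures of $S$ as a ramified covering. We treat arbitrary Plateau problems. We estimate sharply the rate at which the solution approaches tubes, we describe its isolated singularities, and we give a necessary and sufficient condition for its completeness.

## 1 - Introduction.

In this paper, we determine from the holomorphic data at infinity where a surface of constant curvature in hyperbolic space collapses onto a geodesic, and how fast it does so. This yields a description of its isolated singularities and a characterisation of its completeness.

Fix $k\in(0,1)$ and write
$$a=\sqrt{1-k},\qquad \nu=\sqrt k .$$
A **$k$-surface** is a connected, oriented, immersed surface $\Sigma=(S,f)$ in $\mathbb H^3$ whose principal curvatures are positive with product $k$, and whose **Gauss lifting**, the unit normal field $S\to U\mathbb H^3$, is complete. In terms of the fundamental forms, $I+III$ is complete. We call $\Sigma$ itself **complete** when $I$ is. Following the normal geodesics to infinity defines a local homeomorphism $\varphi:S\to\hat{\mathbb C}$, and we give $S$ the complex structure which makes $\varphi$ holomorphic. We say that $\Sigma$ solves the **Plateau problem** $(S,\varphi)$, a notion due to Labourie [13]. By [20, Theorem 1.2.6], every Plateau problem has a unique solution unless its universal cover is Möbius equivalent to $(\hat{\mathbb C},z)$, $(\mathbb C,z)$ or $(\mathbb C,e^z)$.

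A **tube** is a covering of the unit normal bundle of a geodesic, and its **order** is the degree of this covering. In [17], Smith shows that if $\varphi$ extends across a puncture as a ramified covering of local degree $m$, then the Gauss lifting is asymptotic there to a tube of order $m$, and conversely. He later showed that finite ramified coverings give exactly the complete $k$-surfaces of finite area [18], and obtained asymptotic expansions of their cusps [19]. For a general $k$-surface, he proved that the metric completion has geodesic boundary [21]. The problem of deciding which $k$-surfaces are complete is posed in [20, Remark 1.2.4]. As noted in [21], it is the case left open in the classification of complete surfaces of constant positive extrinsic curvature in space forms.

Our first result requires no hypothesis on $S$ or on $\varphi$. Let $U$ be a biholomorphism from the universal cover of $S$ onto $\mathbb D$ or $\mathbb C$, and let $\{\cdot,z\}$ denote the Schwarzian derivative. The **Schwarzian differential**
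$$Q=2\big(\{U,z\}-\{\varphi,z\}\big)\,dz^2$$
is a holomorphic quadratic differential on $S$. Let $\rho(p)$ be the largest $\rho$ such that the inverse of the natural coordinate $\xi=\int_p\sqrt Q$ continues analytically over the ellipse
$$(\operatorname{Re}\xi)^2+k^{-1}(\operatorname{Im}\xi)^2<\rho^2,$$
with $\rho=0$ at the zeros of $Q$. Let $\kappa$ denote the least principal curvature of $\Sigma$.

**Theorem 1.1** *Tubularity Theorem.*

*There exist $c,C>0$, depending only on $k$, such that at every point of every $k$-surface*
$$c\,(1+\rho)^{-1/2}e^{-a\rho}\leqslant\kappa\leqslant C\,(1+\rho)^{1/2}e^{-a\rho}.$$
*Each bound is attained, up to a constant factor, for arbitrarily large $\rho$. Moreover, given $T>0$ and $j\in\mathbb N$, if $\rho(p)$ is large enough in terms of $T$ and $k$, then over the $(I+III)$-ball of radius $T$ about $p$ in the universal cover, the Gauss lifting lies within $C^j$-distance $C(k,T,j)\,\kappa(p)$ of a tube.*

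*Remark:* Convergence to a tube forces $\kappa\to0$. Pointed $k$-surfaces therefore degenerate to tubes exactly when $\rho\to\infty$. At a ramification point, $\rho=m\log(1/|z|)+O(1)$, and we recover the exponent $\sqrt{1-k}$ of [19].

We next allow $\varphi$ to have an arbitrary singularity at a puncture.

**Theorem 1.2** *Isolated Singularity Theorem.*

*Let $\Sigma$ solve $(S,\varphi)$, and let $z$ be a local coordinate centred at a puncture $p_0$ of $S$. The following are equivalent:*

*(i) $\{\varphi,z\}$ is meromorphic at $p_0$;*

*(ii) $\kappa$ tends to $0$ at $p_0$;*

*(iii) some punctured neighbourhood of $p_0$ has finite area.*

*When they hold, $Q$ has a pole of order $n+2\geqslant2$ at $p_0$, and there are two cases.*

*(A) If $n=0$, then $\varphi$ is meromorphic at $p_0$, of some local degree $m$, and the Gauss lifting is asymptotic to a tube of order $m$.*

*(B) If $n\geqslant1$, then a punctured neighbourhood of $p_0$ is covered by $n$ sectors. Over the $j$-th, the Gauss lifting is exponentially asymptotic, with all derivatives, to a tube of infinite order about a geodesic $\Gamma_j$. Cyclically consecutive geodesics share an end point, which is an asymptotic value of $\varphi$. The metric completion adds $n$ lines to this end, and $f$ extends to map them isometrically onto $\Gamma_1,\dots,\Gamma_n$.*

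*Finally, a $k$-surface has finite area if and only if $S$ is a compact Riemann surface with finitely many punctures, each satisfying (i). If the poles of $Q$ have orders $n_i+2$, then*
$$\operatorname{Area}(\Sigma)=\frac{\pi}{1-k}\Big(\sum_i n_i-2\chi(S)\Big).$$

*Remark:* Case (A) is the one treated in [17]. For an example of (B), take the quotient of two Airy functions. The $k$-surface is then bounded by an ideal triangle.

Our criterion for completeness uses a construction of Thurston and Kulkarni–Pinkall [11]. A **round disc** in $S$ is an open set which $\varphi$ maps homeomorphically onto a round disc of $\hat{\mathbb C}$. Among the round discs containing $p$, there is a unique one, $D_p$, whose Poincaré metric at $p$ is least. These least values define the **Kulkarni–Pinkall metric** $g$. Let $\Pi(p)\in\mathbb H^3$ be the orthogonal projection of $\varphi(p)$ onto the plane bounded by $\partial\varphi(D_p)$. The map $\Pi$ parametrises the pleated surface of $(S,\varphi)$. Neither $g$ nor $\Pi$ depends on $k$.

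**Theorem 1.3** *Completeness Theorem.*

*The $k$-surface solving $(S,\varphi)$ is complete if and only if every divergent path $\gamma:[0,\infty)\to S$ of unit speed for $g$ satisfies*
$$\sum_{n=0}^\infty\Big(\operatorname{diam}\Pi\big(\gamma([n,n+1])\big)\Big)^{\sqrt{1-k}}=\infty .$$

The exponent cannot be changed, even when $S$ has a single puncture.

**Theorem 1.4**

*For every $k_0\in(0,1)$, there exists a locally conformal map $\varphi:\mathbb C\to\hat{\mathbb C}$ whose $k$-surface is complete if and only if $k\geqslant k_0$.*

The proofs use the relation between $k$-surfaces and harmonic maps [12], and several ideas come from the latter theory. Exponential decay away from the zeros of the Hopf differential is found in Minsky [15]. Polygonal and crown-shaped images of harmonic maps are studied in [9] and [7]. Au, Tam and Wan [1] prove non-surjectivity by finding vertical rays of finite length. The polygons of Theorem 1.4 are modelled on those of Collin and Rosenberg [4]. On the projective side, Dumas [5] relates flat regions of the Schwarzian to geodesics of $\mathbb H^3$, and Gupta and Mj [8] obtain the counterpart of case (B) for pleated surfaces. The new ingredients are a comparison of the Hopf and Schwarzian differentials with bounded additive error (Proposition 4.4), matching upper and lower bounds for the length of a vertical ray (Lemmata 6.1 and 6.2), and their translation into the geometry of $\Pi$.

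In the second section, we fix notation. In the third, we study the Hopf differential, and in the fourth we compare it with $Q$ and prove Theorem 1.1. In the fifth, we prove Theorem 1.2. In the sixth, we characterise completeness in terms of the Hopf differential, and in the seventh we prove Theorems 1.3 and 1.4.

Two questions are not addressed here. The first is what should replace the exponent $\sqrt{1-k}$ in a Hadamard manifold of variable curvature. The second is whether Proposition 6.3 can be expressed in terms of null support functions, which would settle the analogous completeness problem in Minkowski space studied in [2].

## 2 - Flat Structures - Definitions and Notations.

### 2.1 Conventions.

The letters $c,C$ denote positive constants which may change from line to line. They depend only on $k$, as do the constants implicit in $O(\cdot)$ and $\asymp$, unless we say otherwise. Outside Section 5, we pass to the universal cover and so assume $S$ simply connected.

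We use two classical facts about a meromorphic function $u$ on a disc of radius $s$ [14]. **Kraus's inequality** says that if $u$ is univalent, then $|\{u,z\}|\leqslant6/s^2$ at the centre. **Nehari's criterion** says that if $|\{u,z\}|\leqslant2/s^2$ throughout, then $u$ is univalent.

### 2.2 Flat Structures and Their Radii.

A **flat structure** is an atlas of coordinates $z=(x,y)$ on an open subset of $S$ with transition maps $z\mapsto\pm z+\text{const}$. A **flat chart** is a map $\psi$ from an open subset of $\mathbb R^2$ into $S$ which is locally inverse to such coordinates.

Fix a norm on $\mathbb R^2$. The **radius** $r(p)$ is the supremum of the radii of the balls about $0$ carrying a flat chart with $\psi(0)=p$. We set $r=0$ where the structure is not defined. This function is $1$-Lipschitz along paths. If $0<r(p)<\infty$, then $r\circ\psi$ has infimum zero on the maximal ball, since $\psi$ would otherwise extend. That ball therefore has a boundary point $z_*$ such that
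$$r(\psi(z))\leqslant\|z-z_*\|.\tag{2.1}$$
We call $z_*$ a **singular point** of the ball. We use the Euclidean norm, and also the norm $|x|+|y|$, whose balls we call **diamonds**.

A holomorphic quadratic differential on a simply connected surface has no geodesic loops [22, §14]. Its flat charts over convex sets are therefore injective.

**Lemma 2.1** *Continuation Lemma.*

*Let $r_1,r_2$ be the radii, for the same norm, of two flat structures with coordinates $z_1,z_2$. Suppose that wherever $r_1\geqslant C_0>0$, the second structure is defined and $dz_1=\pm(\mathrm{Id}+\epsilon)\,dz_2$, where $\|\epsilon\|\leqslant1$. Then $r_2\geqslant(r_1-C_0)/2$. If also $\|\epsilon\|\leqslant C_0r_1^{-2}$, then $r_2\geqslant r_1-C_0-1$.*

**Proof:** Follow a straight ray of the second structure from $p$ at unit speed. While $r_1\geqslant C_0$, the function $r_1$ decreases at rate at most $1+\|\epsilon\|$. The ray continues during this time, because a path of finite length along which $r_1\geqslant C_0$ converges in $S$. The time needed for $r_1$ to fall to $C_0$ is at least $(r_1(p)-C_0)/2$ in the first case, and at least
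$$\int_{C_0}^{r_1(p)}\frac{ds}{1+C_0s^{-2}}\geqslant r_1(p)-C_0-1$$
in the second. These rays form the required chart. $\square$

## 3 - The Geometry of the Hopf Differential.

### 3.1 The Structure Equations.

By Codazzi's equation, the $(2,0)$-part of $I$ for the conformal structure of $II$ is holomorphic [12]. Let $q$ be four times this part. We call $q$ the **Hopf differential**. Its zeros are the umbilic points. In coordinates where $q=(dx+i\,dy)^2$, there is a function $w>0$ such that
$$\begin{aligned}I&=\cosh^2\!w\,dx^2+\sinh^2\!w\,dy^2,\\ II&=\nu\sinh w\cosh w\,(dx^2+dy^2),\\ III&=k(\sinh^2\!w\,dx^2+\cosh^2\!w\,dy^2),\end{aligned}\tag{3.1}$$
and Gauss's equation becomes
$$\Delta w=a^2\sinh w\cosh w.\tag{3.2}$$
From now on, $r$ denotes the Euclidean radius of this flat structure and $R$ its diamond radius, so that $r\leqslant R\leqslant\sqrt2\,r$.

The metric
$$h=I+2\nu^{-1}II+\nu^{-2}III=e^{2w}(dx^2+dy^2)$$
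is smooth and complete on $S$, with curvature $-\tfrac14a^2(1-|q|_h^2)$. Set $v=1-|q|_h=1-e^{-2w}$. Then
$$\kappa=\nu\tanh w\asymp v,\qquad I\geqslant\tfrac14v^2h,\qquad dA_I\asymp v\,dA_h.\tag{3.3}$$
By (3.2), $(a^2-\Delta)v\geqslant a^2v^2/2$. Let $G_\Omega$ be the Dirichlet Green function of $a^2-\Delta$ on the domain $\Omega$ of a flat chart. The maximum principle, applied on an exhaustion of $\Omega$, gives
$$v(z)\geqslant\frac{a^2}2\int_\Omega G_\Omega(z,z')\,v(z')^2\,dz'.\tag{3.4}$$
Let $I_0$ and $K_0$ be the modified Bessel functions. The Green function of the plane is $G(z)=K_0(a|z|)/2\pi$, and
$$\int_{\mathbb R}G(x,y)\,dy=\frac{e^{-a|x|}}{2a}.\tag{3.5}$$

### 3.2 The Least Principal Curvature.

**Lemma 3.1**

*(i) Where $r\geqslant1$, we have $w\leqslant Cr^{1/2}e^{-ar}$. In particular, $r$ is finite. Where $r\geqslant2$, we have $|D^jw|\leqslant C_jw$ for all $j$.*

*(ii) The function $v$ is $C$-Lipschitz for $h$.*

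*(iii) Everywhere, $v\geqslant ce^{-Cr}$.*

**Proof:** (i) For $M$ large, $\log(M/(1-|z|^2))$ is a supersolution of (3.2) on the unit disc. Hence $w\leqslant C$ where $r\geqslant1$. Since $\Delta w\geqslant a^2w$, comparison with $I_0(a|z|)$ on the disc of radius $r(p)-1$ gives $w(p)\leqslant C/I_0(a(r(p)-1))$, which is the first estimate. Where $w$ is bounded, (3.2) reads $\Delta w=Vw$ with $V$ bounded. Harnack's inequality and interior estimates give the second.

(ii) The surface $(S,h)$ is complete and simply connected, with curvature in $[-1,0]$. Each point therefore has a conformal coordinate, on a disc of uniform size, in which the logarithm of the conformal factor is uniformly bounded in $C^1$. Since $|q|_h\leqslant1$, Cauchy's estimate gives the result.

(iii) If $v(p)\leqslant1/4$, then by (ii) we have $v\leqslant1/2$, and so $h\leqslant2|q|$, on an $h$-ball of uniform radius. Since $h$ is complete, $r(p)\geqslant c$. Harnack's inequality then gives $|\nabla\log w|\leqslant C$ at $p$. Now follow the straight segment from $p$ to a singular point. Along it $r\to0$, so $v$ must reach $1/4$. Until it does, $\log w$ grows at rate at most $C$. $\square$

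**Proposition 3.2**
$$c\,(1+r)^{-1/2}e^{-ar}\leqslant v\leqslant C\,(1+r)^{1/2}e^{-ar},$$
*and each bound is attained, up to a constant factor, for arbitrarily large $r$.*

**Proof:** By Lemma 3.1, only the lower bound for $r=r(p)\geqslant4$ remains. Let $\Omega$ be the maximal flat disc about $p$. For $|z|\leqslant r-1$,
$$2\pi G_\Omega(0,z)=K_0(a|z|)-K_0(ar)\frac{I_0(a|z|)}{I_0(ar)}\geqslant K_0(a(r-1))-K_0(ar)\geqslant c\,r^{-1/2}e^{-ar}.$$
By (2.1) and Lemma 3.1(iii), $v\geqslant c$ on the unit disc about $(1-2/r)z_*$. The bound follows from (3.4).

For sharpness we use the theorems of Wan and Wan–Au [23, 24]. For every holomorphic quadratic differential $q$ on a disc, and every non-constant one on $\mathbb C$, there is a complete conformal metric $h$ with $|q|_h<1$ and curvature $-\tfrac14a^2(1-|q|_h^2)$. The forms (3.1) then satisfy the Gauss–Codazzi equations and define a $k$-surface.

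For $q=z\,dz^2$ on $\mathbb C$, the function $r$ is the flat distance to the origin, and the maximum principle gives $w\leqslant CK_0(ar)$ for $r\geqslant1$. This attains the lower bound. For $q=dz^2$ on a disc of radius $r$, we have $v\geqslant c$ on the ring $r-3<|z|<r-1$. Then (3.4) gives $v(0)\geqslant c\,r^{1/2}e^{-ar}$. $\square$

### 3.3 Frames and Tubes.

Let $e_1,e_2$ be the unit vectors along $\partial_x,\partial_y$, and let $N$ be the unit normal. In the hyperboloid model,
$$\begin{gathered}df=\cosh w\,dx\,e_1+\sinh w\,dy\,e_2,\qquad dN=\nu\sinh w\,dx\,e_1+\nu\cosh w\,dy\,e_2,\\ \langle de_1,e_2\rangle=w_x\,dy-w_y\,dx.\end{gathered}$$
Identify $\mathbb H^3$ with $\mathbb C\times(0,\infty)$. Choose a base frame at $o=(0,1)$ with $e_1$ pointing to $\infty$ and $N$ pointing to $1$. The frame $(f,e_1,e_2,N)$ is then a map $F$ into $\mathrm{PSL}(2,\mathbb C)$, with $f=F(o)$ and $\varphi=F(1)$.

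For $w=0$, the equations above are solved by $\Phi(x,y):\zeta\mapsto e^{x+i\nu y}\zeta$, which parametrises a tube about the geodesic from $0$ to $\infty$. By Lemma 3.1(i), where $r\geqslant2$,
$$F^{-1}dF=\Phi^{-1}d\Phi+E,\qquad|D^jE|\leqslant C_jw.\tag{3.6}$$
If $F=F_0\Phi H$ with $F_0$ constant, then
$$dH=[H,\Phi^{-1}d\Phi]+HE.\tag{3.7}$$
We measure the $C^j$-distance from the Gauss lifting to the tube $F_0\Phi$ by the $C^j$-norm of $H-\mathrm{Id}$.

**Lemma 3.3**

*Let $r=r(p)\geqslant C$. Centre the flat coordinates at $p$ and take $F_0=F(p)$.*

*(i) On the disc of radius $T\leqslant r-2$, $\|H-\mathrm{Id}\|_{C^j}\leqslant C(k,T,j)\,w(p)$.*

*(ii) On the disc of radius $ar/8$, $\|H-\mathrm{Id}\|_{C^1}\leqslant Ce^{-cr}$. Consequently $\varphi=F_0(e^\zeta)$ there, where $\zeta(p)=0$ and $\zeta-(x+i\nu y)=O(e^{-cr})$ in $C^1$.*

**Proof:** Part (i) follows by integrating (3.7) along radii, since $|\nabla\log w|\leqslant C$.

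For (ii), the map $K=\Phi H\Phi^{-1}$ satisfies $K^{-1}dK=\operatorname{Ad}(\Phi)E$. On the given disc, $\|\operatorname{Ad}(\Phi^{\pm1})\|\leqslant Ce^{ar/8}$ and $E=O(e^{-ar/2})$. Hence $K-\mathrm{Id}=O(re^{-3ar/8})$ and $H-\mathrm{Id}=O(re^{-ar/4})$. Equation (3.7) bounds $dH$. Finally, $\varphi=F_0(e^{x+i\nu y}H(1))$. $\square$

## 4 - The Schwarzian Differential.

### 4.1 The Metric at Infinity.

The metric $I^*=I+2II+III$ satisfies $kh\leqslant I^*\leqslant h$, and is conformal for the complex structure of $S$. Write $I^*=e^{2u}|dz|^2$, where $z$ is a Möbius transform of $\varphi$. Epstein's formula [6] states that
$$I-III=2\operatorname{Hess}u-2\,du\otimes du+|du|^2|dz|^2,\tag{4.1}$$
with Euclidean derivatives and norms.

To verify it, write $f+N=e^u\lambda(z)$, where $\lambda$ is the standard isometric embedding of $\mathbb C$ in the light cone. Here $\operatorname{Hess}\lambda=\lambda_\infty|dz|^2$ for a constant null vector $\lambda_\infty$ with $\langle\lambda,\lambda_\infty\rangle=-1$. Then $f-N=e^{-u}(|du|^2\lambda+2\,d\lambda(\nabla u)+2\lambda_\infty)$, and $I-III=-\langle\operatorname{Hess}(f+N),f-N\rangle$.

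Taking the trace of (4.1) shows that the curvature form of $I^*$ is
$$K^*dA^*=-a^2dA_I.\tag{4.2}$$

**Lemma 4.1**

*(i) On every round disc $D$, $I^*\leqslant Cg_D$, where $g_D$ is the Poincaré metric.*

*(ii) Every point is the centre of a round disc $\{|z|<1/2\}$ on which $u(0)=0$ and $u\leqslant1$. Consequently $|Q|\leqslant48\,I^*$.*

**Proof:** (i) By exhaustion, we may assume $D$ relatively compact. Then $I^*/g_D$ attains a maximum. For the metric $g_D$, the right-hand side of (4.1) equals $g_D$, so at the maximum $I-III\leqslant g_D$. The greater eigenvalue of $I-III$ relative to $I^*$ is $(1-\kappa)/(1+\kappa)\geqslant(1-\nu)/(1+\nu)$. The result follows.

(ii) Choose $z$ so that $z(p)=0$, $u(0)=0$ and $du(0)=0$. Lift a radius to $S$, and put $V=e^{-u/2}$ along the lift. Since $I-III\leqslant I^*$, (4.1) gives $2u''-(u')^2\leqslant e^{2u}$, that is, $V''\geqslant-V^{-3}/4$. Thus $V(s)\geqslant1-s^2$ as long as $V\geqslant1/2$, and so $V\geqslant3/4$ for $s\leqslant1/2$. Since $I^*$ is complete, the lift exists up to $s=1/2$. These lifts form the required disc. Kraus's inequality for $U$ on this disc bounds $Q$. $\square$

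### 4.2 The Key Result.

The flat structure of $Q$ is given by the coordinates $(X,Y)$ for which $Q=(dX+i\nu\,dY)^2$. Its Euclidean radius is $\rho$. We denote its diamond radius by $\rho'$.

**Lemma 4.2**

*Where $r\geqslant C$, $Q$ does not vanish and $(dX,dY)=\pm(\mathrm{Id}+O(r^{-2}))(dx,dy)$.*

**Proof:** The function $\zeta$ of Lemma 3.3(ii) is an injective holomorphic coordinate whose range contains a disc of radius $cr$ about $0$. Since $\{\varphi,\zeta\}=-1/2$, Kraus's inequality for $U$ gives $Q=(1+O(r^{-2}))\,d\zeta^2$ at $p$. $\square$

**Lemma 4.3**

*For every $r_0$, there exists $\rho_0=\rho_0(k,r_0)$ such that $r\geqslant r_0$ wherever $\rho\geqslant\rho_0$.*

**Proof:** The coordinate $\xi=X+i\nu Y$ centred at $p$ ranges over a disc of radius $L=\nu\rho(p)$. Write $I^*=e^{2u}|d\xi|^2$. Lemma 4.1(ii) gives $u\geqslant-C$.

By Kraus's inequality, $|\{\varphi,\xi\}|=|\{U,\xi\}-\tfrac12|\leqslant7$ for $|\xi|<L-1$. By Nehari's criterion, $\varphi$ is univalent on the disc of radius $1/2$ about any point with $|\xi|\leqslant L-2$. Koebe's quarter theorem, applied to a Möbius transform of $\varphi$ with no pole in that disc, gives a round disc whose Poincaré metric at the point is at most $C|d\xi|^2$. Lemma 4.1(i) now gives $u\leqslant C$ for $|\xi|\leqslant L-2$.

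By (4.2) and (3.3), $\Delta u\geqslant cv$ on this set. Jensen's formula yields
$$\int_{|\xi|<1}v\leqslant\frac{C}{\log(L-2)}.$$
Since $v$ is uniformly Lipschitz, the left-hand side is at least $c\,v(p)^3$. Thus $v(p)$ is small when $L$ is large, and Lemma 3.1(iii) completes the proof. $\square$

**Proposition 4.4** *Comparison of Radii.*
$$|r-\rho|\leqslant C,\qquad|R-\rho'|\leqslant C.$$

**Proof:** Lemmata 4.2 and 2.1 give $\rho\geqslant r-C$ and $\rho'\geqslant R-C$. By Lemmata 4.3 and 4.2, the first part of Lemma 2.1 also applies with the two structures exchanged, so that $r\geqslant(\rho-C)/2$. The error in Lemma 4.2 is therefore $O(\rho^{-2})$ where $\rho\geqslant C$. The second part of Lemma 2.1 gives the reverse inequalities. $\square$

**Proof of Theorem 1.1:** The inequalities and their sharpness follow from (3.3) and Propositions 3.2 and 4.4. Since $I+III\geqslant k(dx^2+dy^2)$, the last assertion follows from Lemma 3.3(i). $\square$

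### 4.3 Exponential Charts.

An **exponential chart** is an injective holomorphic map $\alpha$ from an open subset of $\mathbb C$ into $S$ such that $\varphi\circ\alpha=M\circ\exp$ for some Möbius map $M$. We write its variable as $\zeta=t+i\theta$. Its **axis** is the geodesic $\Gamma(t)=M(0,e^t)$.

**Lemma 4.5**

*If $\alpha$ is an exponential chart over $\{|t|+|\theta|/\nu<L\}$, with $L\geqslant C$, then on $\{|\zeta|\leqslant3\}$ we have $R\circ\alpha\geqslant L-C$ and $\alpha^*h\asymp|d\zeta|^2$.*

**Proof:** By Kraus's inequality, $\alpha^*Q=(1+O(s^{-2}))\,d\zeta^2$ at distance $s$ from the boundary. Lemma 2.1, applied to the coordinates $(t,\theta/\nu)$, gives $\rho'\geqslant L-C$ on $\{|\zeta|\leqslant3\}$. Now use Proposition 4.4 and Lemmata 4.2 and 3.1(i). $\square$

**Lemma 4.6**

*If $R(p)\geqslant C$, there is an exponential chart $\alpha$ over $\{|t|<R(p)-C,\ |\theta|<10\}$ with $\alpha(0)=p$. Given flat coordinates $(x,y)$ centred at $p$, it may be chosen so that $|d(x+i\nu y)-d\zeta|\leqslant|d\zeta|/100$ on $\{|\zeta|\leqslant5\}$.*

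**Proof:** We use the Liouville–Green method. Let $B$ be a large constant and put $L=\rho'(p)-B$. Work in the coordinate $\xi=X+i\nu Y$, on the rectangle $|\operatorname{Re}\xi|\leqslant L$, $|\operatorname{Im}\xi|\leqslant12$. There, $\eta=\{U,\xi\}$ is $O((\rho'(p)-|\operatorname{Re}\xi|)^{-2})$. Up to a Möbius map, $\varphi$ is the quotient of any two independent solutions of $\psi''=(\tfrac14-\tfrac12\eta)\psi$.

One solution is $\psi_+=e^{\xi/2}m$, where, on the real axis,
$$m(t)=1-\frac12\int_{-L}^t(1-e^{s-t})\,\eta(s)\,m(s)\,ds.$$
Since $\int_{-L}^L|\eta|=O(1/B)$, both $m-1$ and $m'$ are $O(1/B)$. Integrating $m''+m'=-\eta m/2$ along vertical segments extends these bounds to the rectangle. Symmetrically, there is a solution $\psi_-=e^{-\xi/2}(1+O(1/B))$.

Thus $\zeta=\log(\psi_+/\psi_-)$, normalised to vanish at $p$, equals $\xi+O(1/B)$. On the rectangle shrunk by $1$, its derivative is $1+O(1/B)$. For $B$ large it is injective there, and its image contains $\{|t|<L-2,\ |\theta|<10\}$. Its inverse is the required chart, by Proposition 4.4 and Lemma 4.2. $\square$

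## 5 - Isolated Singularities.

In this section, $S$ need not be simply connected, and constants may depend on the surface. The functions $r$ and $\rho$ descend from the universal cover.

### 5.1 The Three Conditions.

**Lemma 5.1**

*If $\{\varphi,z\}$ is meromorphic at $p_0$, then $Q$ has a pole of order $n+2\geqslant2$. If $n=0$, then $\varphi$ is meromorphic at $p_0$ and $Q=(m^2+O(z))\,z^{-2}dz^2$, where $m$ is its local degree.*

**Proof:** If $S=\mathbb C$, then $Q$ is polynomial. It is non-zero, since Lemma 4.1(i) shows that $\varphi$ is not a Möbius map. Its pole therefore has order at least $4$.

Otherwise, $U$ is a Möbius transform of the logarithm of a local coordinate at $p_0$, so that $\{U,z\}=1/(2z^2)+O(1/z)$. If $\{\varphi,z\}$ has a pole of order at least $3$, then so does $Q$. If not, $p_0$ is at worst a regular singular point of $\psi''+\frac12\{\varphi,z\}\psi=0$. By Fuchs's theorem, the single-valued quotient $\varphi$ of two solutions is meromorphic. Then $\{\varphi,z\}=(1-m^2)/(2z^2)+O(1/z)$. $\square$

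**Lemma 5.2**

*Conditions (i), (ii) and (iii) of Theorem 1.2 are equivalent. When they hold, $p_0$ is also a puncture for the conformal structure of $II$, and $q$ has a pole there of the same order as $Q$.*

**Proof:** Assume (i). Near a pole of order at least $2$, the metric $|Q|$ is complete and has at most quadratic area growth. Moreover, $\rho$ is at least the $|Q|$-distance to a fixed small circle about $p_0$. By (3.3) and Lemma 4.2, $dA_I\asymp\kappa\,dA_{|Q|}$ near $p_0$. Theorem 1.1 gives (iii).

Assume (iii). On the round disc about $p$ given by Lemma 4.1(ii), $v$ is uniformly Lipschitz in the disc coordinate and $e^{2u}$ is subharmonic. This embedded disc therefore has $I$-area at least $c\,v(p)^3$. Its diameter is bounded for the complete metric $I^*$, so it tends to $p_0$ with $p$. This gives (ii).

Assume (ii). By Theorem 1.1, $\rho\to\infty$ at $p_0$. Hence $Q$ has no zeros near $p_0$ and, since $\rho$ is Lipschitz, every path tending to $p_0$ has infinite $|Q|$-length. A nowhere vanishing holomorphic $1$-form on a punctured disc with this last property has a pole at the puncture [16, Lemma 9.6]. Applying this to $\sqrt Q$ on a double cover gives (i).

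Finally, since $h\asymp I^*$, the two conformal structures are quasiconformally equivalent, and $p_0$ is a puncture for both. Since $r\to\infty$, the preceding argument shows that $q$ has a pole. By Lemma 4.2, the horizontal line fields of $q$ and $Q$ have the same index at $p_0$, so the orders agree. $\square$

### 5.2 Tubes of Finite and Infinite Order.

**Proof of Theorem 1.2:** It remains to prove (A), (B) and the last assertion.

*Case (A).* For $|q|$, the end is a half-infinite cylinder. By Lemmata 4.2 and 5.1, the period of $dx+i\nu\,dy$ along closed geodesics far out in the cylinder tends to $\pm2\pi im$. Being constant, it equals this value. The end is thus $\{x>0\}$ modulo $y\mapsto y+2\pi m/\nu$. On it $r\geqslant x$, so $E=O(e^{-cx})$ with all derivatives.

Levinson's theorem [3, Chapter 3, Theorem 8.1] states that if $\Lambda$ is constant and diagonal and $E$ is integrable, then $F'=F(\Lambda+E)$ has a fundamental solution $e^{x\Lambda}(\mathrm{Id}+o(1))$. Applied to (3.6) along $y=0$, it gives $F=F_0\Phi H$ with $H(x,0)\to\mathrm{Id}$. The map $H$ is periodic in $y$, because $F$ and $\Phi$ are. By (3.7), $H\to\mathrm{Id}$ with all derivatives, uniformly in $y$. The tube $F_0\Phi$ has order $m$.

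*Case (B).* A punctured neighbourhood of a pole of order $n+2$ is a cyclic union of $2n$ flat half-planes. They are alternately bounded by horizontal and vertical lines, and consecutive ones overlap in quadrants [22, §§7, 10]. Let $V_j=\{y>0\}$, $1\leqslant j\leqslant n$, be those of the first kind. Together with its two neighbours, $V_j$ gives a flat chart over the complement of a downward vertical half-strip. The sectors $\{y>-|x|\}$ of these charts, with bounded sets removed, cover a punctured neighbourhood of $p_0$. On each of them $r\geqslant c(|x|+|y|)$, and so $E=O(e^{-c(|x|+|y|)})$ with all derivatives.

The map $\tilde F=F\,\Phi(0,y)^{-1}$ satisfies
$$\tilde F^{-1}d\tilde F=\Phi(x,0)^{-1}d\Phi(x,0)+\operatorname{Ad}(\Phi(0,y))E.$$
The rotations $\Phi(0,y)$ form a compact group. Hence $\tilde F$ converges as $y\to+\infty$, and its limit has the form $F_j\Phi(x,0)$ with $F_j$ constant. Integrating along upward vertical rays gives $F=F_j\Phi H$, with $H-\mathrm{Id}=O(e^{-c(|x|+|y|)})$ on the sector. By (3.7), the same bound holds for all derivatives.

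Put $\Gamma_j(x)=F_j(0,e^x)$. Consecutive sectors share a horizontal ray, along which $\varphi$ tends both to $F_j(\infty)$ and to $F_{j+1}(0)$. This is the common end point.

A path of finite $I$-length tending to $p_0$ satisfies $\int|dx|<\infty$. It therefore eventually lies in some $V_j$, with $x$ convergent and $y\to\infty$. Conversely, vertical rays in $V_j$ have finite length, and $f(\cdot,y)$ converges in $C^1$ to $\Gamma_j$ as $y\to\infty$. Limits arising from different $V_j$ are distinct, because a short path starting high in a vertical strip of $V_j$ cannot leave $V_j$. This describes the completion.

*The area.* If $\Sigma$ has finite area, then by (4.2) the complete conformal metric $I^*$ has finite total curvature. By Huber's theorem [10], $S$ is then a compact Riemann surface with finitely many punctures. Lemma 5.2 gives (i) at each puncture, and also gives the converse.

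The curvature form of $h$ is $-\Delta w\,dx\,dy=-a^2dA_I$. Apply the Gauss–Bonnet formula to $h$, cutting each end along a closed $|q|$-geodesic if $n_i=0$, and along a large polygon with $2n_i$ horizontal and vertical sides otherwise. The flat total turning of this curve is $n_i\pi$, and the integral of $|\nabla w|$ along it tends to zero. In the limit, $-a^2\operatorname{Area}(\Sigma)+\pi\sum n_i=2\pi\chi(S)$. $\square$

## 6 - Vertical Rays.

### 6.1 The Length of a Vertical Path.

A **vertical path** is a path $\sigma$, avoiding the zeros of $q$, along which $x$ is constant and $y$ is the parameter. It is a **vertical ray** when its domain is $[0,\infty)$. We write $R(y)$ for the $1$-Lipschitz function $R(\sigma(y))$. The horizontal segments through $\sigma$ define a flat chart over $\{|x|<R(y)\}$.

**Lemma 6.1**

*If $\sigma$ is a vertical path over a compact interval $J$, along which $R\geqslant4$, then its $I$-length is at most $C+C\int_Je^{-aR(y)}dy$.*

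**Proof:** Let $J=[y_0,y_1]$ and $\Omega=\{y\in J,\ |x|\leqslant R(y)-2\}$. On $\Omega$ we have $r\geqslant1$, so that $w\leqslant C$. The function
$$W(x,y)=e^{-a(y-y_0)}+e^{-a(y_1-y)}+\sum_\pm\int_JG(x\pm R(s),y-s)\,ds$$
satisfies $\Delta W=a^2W$ on $\Omega$. It is at least $c$ on $\partial\Omega$: the first two terms ensure this within distance $1$ of the ends of $J$, and the integrals ensure it elsewhere. The maximum principle gives $w\leqslant CW$. Integrate along $x=0$ and use (3.5). $\square$

**Lemma 6.2**

*Every vertical ray satisfies*
$$\int_0^\infty e^{-aR(y)}dy\leqslant C+C\int_0^\infty v(\sigma(y))\,dy.$$

**Proof:** Put $L(y)=\min(R(y),y)$ and $b=a^{-1}\log4$, and define
$$\Omega=\{y>0,\ |x|<L(y)\},\qquad\Omega'=\{y>0,\ |x|\leqslant L(y)-b\}.$$
Since $L$ is $1$-Lipschitz, $\Omega$ contains the diamond $\Diamond_s$ of radius $L(s)$ about $(0,s)$, and $\Omega'$ contains the concentric diamond of radius $L(s)-b$.

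Let $\Psi(z)=\int_0^\infty G_\Omega((0,y),z)\,dy$. By (3.5), the function $e^{-a|x|}-2a\Psi$ is annihilated by $a^2-\Delta$ on $\Omega$, and is at most $e^{-a|x|}$. On $\partial\Diamond_s$,
$$e^{-a|x|}=e^{-aL(s)}e^{a|y-s|}\leqslant2e^{-aL(s)}\cosh(a(y-s)),$$
and the last function is also annihilated by $a^2-\Delta$. The maximum principle gives $2a\Psi(x,s)\geqslant e^{-a|x|}-2e^{-aL(s)}$. Hence $\Psi\geqslant e^{-a|x|}/4a$ on $\Omega'$. Integrating (3.4) along the ray, we obtain
$$\int_{\Omega'}e^{-a|x|}v^2\,dx\,dy\leqslant C\int_0^\infty v(\sigma(y))\,dy.\tag{6.1}$$

Suppose that $b+4\leqslant R(s)\leqslant s$. Then $\Diamond_s$ is a maximal diamond. On the radius leading to a singular point, take the point at distance $b+1$ from the boundary. The unit diamond about this point lies in $\Omega'$. On it, $v\geqslant c$ by (2.1) and Lemma 3.1(iii), and $|x|+|y-s|\leqslant R(s)$. Thus
$$e^{-aR(s)}\leqslant C\int_{\Omega'}e^{-a|x|}e^{-a|y-s|}v^2\,dx\,dy.$$
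If instead $R(s)>s$, then $e^{-aR(s)}\leqslant e^{-as}$. If $R(s)<b+4$, then $e^{-aR(s)}\leqslant Cv(\sigma(s))$. Integrate these three bounds in $s$ and apply (6.1). $\square$

### 6.2 A First Criterion.

**Proposition 6.3**

*The following are equivalent:*

*(i) $\Sigma$ is not complete;*

*(ii) there is a vertical ray with $\int_0^\infty e^{-aR(y)}dy<\infty$;*

*(iii) there is a path $\gamma:[0,\infty)\to S$, Lipschitz for $h$, such that $f\circ\gamma$ is bounded and $\int_0^\infty e^{-aR(\gamma(s))}ds<\infty$.*

*A ray as in (ii) has finite $I$-length, and $R\to\infty$ along it.*

**Proof:** We first explain how to straighten a path. Let $\gamma$ be a path along which $R\geqslant2B+4$. Suppose that its development $(x(s),y(s))$, starting at the origin, satisfies $|x(s)|\leqslant B$. Slide each point $\gamma(s)$ horizontally by $-x(s)$. The result is $\sigma(y(s))$, where $\sigma$ is a vertical path defined over the range $J$ of $y$, and
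$$|R(\sigma(y(s)))-R(\gamma(s))|\leqslant B.\tag{6.2}$$
If $R\circ\gamma\to\infty$, then $|y(s)|\to\infty$, since $R\circ\sigma$ is Lipschitz. In that case $\sigma$ contains a vertical ray.

Assume (ii). Since $R$ is Lipschitz, $R\to\infty$ along the ray, which therefore diverges. By Lemma 6.1, it has finite length. This gives (i) and (iii).

Assume (i). Let $\gamma$ be a divergent path of finite $I$-length, parametrised over $[0,\infty)$ by $h$-arc length. By (3.3), $\int v(\gamma(s))\,ds<\infty$. By Lemma 3.1, $v\to0$ and $R\to\infty$ along $\gamma$. Also $\int|dx|<\infty$, by (3.1). We may therefore straighten a tail of $\gamma$ with $B=1$. Since $|\nabla\log w|\leqslant C$,
$$\int_Jv(\sigma(y))\,dy\leqslant C\int v(\gamma(s))\,|y'(s)|\,ds<\infty.$$
Lemma 6.2 gives (ii).

Assume (iii). Then $R\circ\gamma\to\infty$. Let $C_0$ be the constant of Lemma 6.1, and put $B=\operatorname{diam}f(\gamma)+C_0+2$. Develop $\gamma$ from a late time $s_0$, and straighten it for as long as $|x|\leqslant B$. By (6.2),
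$$\int_Je^{-aR(y)}dy\leqslant\operatorname{Lip}(\gamma)\,e^{aB}\int_{s_0}^\infty e^{-aR(\gamma(s))}ds.\tag{6.3}$$
For $s_0$ large, $\sigma$ therefore has $I$-length at most $C_0+\frac12$. Suppose that $|x|$ first reaches $B$ at time $s_1$. By Lemma 3.3(i), for $s_0$ large, the horizontal segment from $\sigma(y(s_1))$ to $\gamma(s_1)$ has end points at distance at least $B-\frac12$ in $\mathbb H^3$. Then
$$\operatorname{dist}\big(f(\gamma(s_0)),f(\gamma(s_1))\big)\geqslant B-C_0-1>\operatorname{diam}f(\gamma),$$
which is impossible. So the whole tail may be straightened, and (6.3) gives (ii). $\square$

*Remark:* The metric $a^2I$ is the pull-back of the metric of $\mathbb H^2$ by the harmonic map which [23, 24] associate to the Hopf differential $a^2q/4$. This map is thus a diffeomorphism onto $\mathbb H^2$ if and only if (ii) fails. Sufficient conditions for non-surjectivity were given in [1].

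## 7 - Complete $k$-Surfaces.

### 7.1 Maximal Discs.

By Lemma 4.1(i), $(S,\varphi)$ is neither $(\hat{\mathbb C},z)$ nor $(\mathbb C,z)$, so the theory of [11] applies (see also [20, Chapter 2]). Let $\Lambda_p$ be the compact set of points of $\partial\varphi(D_p)$ at which $(\varphi|_{D_p})^{-1}$ has no continuous extension. We use the following facts.

(a) The point $\varphi(p)$ lies in the convex hull of $\Lambda_p$ for the Poincaré metric of $\varphi(D_p)$. This is proved in [11].

(b) For the visual metric on $\hat{\mathbb C}$ seen from $\Pi(p)$, the disc $\varphi(D_p)$ is the hemisphere centred at $\varphi(p)$, and $g$ agrees with this metric at $p$. This follows from the definitions.

(c) If two round discs meet, their inverse branches agree on the intersection of their images, since this intersection is connected. In particular, if $D$ meets $D_p$, then $\varphi(D)\cap\Lambda_p=\emptyset$.

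**Lemma 7.1**

*Let $\alpha$ be an exponential chart over $\{|t|<L,\ |\theta|<10\}$ with axis $\Gamma$, where $L\geqslant C$. For $|t|,|\theta|\leqslant2$,*
$$\operatorname{dist}\big(\Pi(\alpha(t+i\theta)),\Gamma(t)\big)\leqslant Ce^{-L}.$$
*Consequently, $\operatorname{dist}(\Pi(p),f(p))\to0$ as $R(p)\to\infty$.*

**Proof:** After a translation and a Möbius map, the point is $p=\alpha(0)$, the chart is defined for $|t|<L-2$ and $|\theta|<8$, and $\varphi\circ\alpha=\exp$. Put $\epsilon=e^{2-L}$, $\mathcal A=\{\epsilon<|z|<1/\epsilon\}$ and $D=\varphi(D_p)$.

There is a ray $\arg z=\theta_0$, with $|\theta_0|\leqslant\pi$, such that every circle about $0$ meets $D$ in an arc centred on this ray. The arc may be empty or the whole circle. The set
$$\{\zeta:\ e^\zeta\in D\cap\mathcal A,\ |\theta-\theta_0|\leqslant\pi\}$$
is therefore connected. It contains $0$, so on it $\alpha=(\varphi|_{D_p})^{-1}\circ\exp$. Since $\alpha$ is injective, $D\cap\mathcal A$ misses the opposite ray. Hence $\alpha\circ\log$ extends the inverse branch across $\partial D\cap\mathcal A$, and $\Lambda_p\cap\mathcal A=\emptyset$.

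The circle $\partial D$ meets both $\Lambda_p$ and the unit circle, so its spherical diameter is at least $c$. By (a), $\Lambda_p$ must then contain points $z_0$ and $z_\infty$ with $|z_0|\leqslant\epsilon$ and $|z_\infty|\geqslant1/\epsilon$. The map
$$z\mapsto\frac{z-z_0}{1-z/z_\infty}\tag{7.1}$$
is $O(\epsilon)$-close to the identity. It takes $D$ to a half-plane whose boundary passes through $0$, and $\Lambda_p$ into the $O(\epsilon)$-neighbourhood of $\{0,\infty\}$. By (a), the image of $1$ lies within $O(\epsilon)$ of the ray bisecting this half-plane. The orthogonal projection of a point $z$ of that ray is $(0,|z|)$. Thus $\Pi(p)$ is within $O(\epsilon)$ of $(0,1)$.

For the last assertion, use the chart of Lemma 3.3(ii), for which $\Gamma(0)=f(p)$. $\square$

### 7.2 The Completeness Theorem.

For a path $\gamma$ of unit speed for $g$, write $\delta_n=\operatorname{diam}\Pi(\gamma([n,n+1]))$. We repeatedly use the inequality $(\sum b_i)^a\leqslant\sum b_i^a$ for $b_i\geqslant0$.

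**Lemma 7.2**

*If $\Sigma$ is not complete, there is a path of unit speed for $g$ along which $R\to\infty$ and $\sum\delta_n^a<\infty$.*

**Proof:** Let $\sigma$ be the ray of Proposition 6.3(ii). Put $p_n=\sigma(n/\nu)$ and $R_n=R(p_n)$, so that $\sum e^{-aR_n}<\infty$. The points $f(p_n)$ converge, and by Lemma 7.1 so do the points $\Pi(p_n)$. Let $\alpha_n$ be the chart of Lemma 4.6 at $p_n$. For $|\zeta|\leqslant3$,
$$|\alpha_{n+1}^{-1}(\alpha_n(\zeta))-(\zeta-i)|\leqslant1/10.$$

Choose $n_0$ large and set $t_{n_0}=0$. Given $t_n\in[-1,1]$, follow the path $\theta\mapsto\alpha_n(t_n+i\theta)$ until it meets $\alpha_{n+1}(\mathbb R)$. This happens for some $\theta\in[0.9,1.1]$, at a point $\alpha_{n+1}(t_{n+1})$ with $|t_{n+1}|\leqslant1.1$. By Lemma 7.1, the image of this segment under $\Pi$ has diameter at most $Ce^{-R_n}$. The same lemma gives
$$|t_{n+1}|\leqslant\operatorname{dist}\big(\Pi(p_{n+1}),\Pi(p_{n_0})\big)+C\sum_{m\geqslant n_0}e^{-R_m},$$
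which is at most $1$ when $n_0$ is large. The construction therefore continues indefinitely.

By (b) and Lemma 7.1, each segment has $g$-length between $1/2$ and $2$. Their concatenation, parametrised by arc length, satisfies $\sum\delta_n^a\leqslant C\sum e^{-aR_n}$. $\square$

**Lemma 7.3**

*If some divergent path $\gamma$ of unit speed for $g$ satisfies $\sum\delta_n^a<\infty$, then $\Sigma$ is not complete.*

**Proof:** We will show that the maximal discs along $\gamma$ turn about a nearly fixed axis, and then glue them into large exponential charts.

Since $\sum\delta_n<\infty$, the path $\Pi\circ\gamma$ converges to a point $o$. Give $\hat{\mathbb C}$ the visual metric seen from $o$, and put $\beta=\varphi\circ\gamma$. We discard initial segments of $\gamma$ freely, so that quantities tending to zero may be assumed uniformly small. By (b), the speed of $\beta$ tends to $1$, and $\varphi(D_{\gamma(s)})$ is close to the hemisphere centred at $\beta(s)$.

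*Step 1: The axes.* Let $s_0=0$, and let $s_{j+1}$ be the first time after $s_j$ at which $\beta$ is at distance $1/2$ from $\beta(s_j)$. This time exists, since otherwise $\gamma$ would remain in a compact subset of $D_{\gamma(s_j)}$. Put $\epsilon_j=\operatorname{diam}\Pi(\gamma([s_j,s_{j+1}]))$. Since $s_{j+1}-s_j\geqslant1/4$, we have $\sum\epsilon_j^a<\infty$. For $p$ on $\gamma$, let $A(p)$ be a pair of points of $\Lambda_p$ at maximal visual distance, seen from $\Pi(p)$.

Let $p,p'\in\gamma([s_j,s_{j+1}])$ be such that the distance from $\varphi(p)$ to $\varphi(p')$ lies in $[1/4,1]$. The discs $D_p$ and $D_{p'}$ both contain this arc of $\gamma$. The boundaries of their images cross at two points $z_\pm$, at an angle bounded away from $0$ and $\pi$. Seen from $\Pi(p)$, the disc $\varphi(D_{p'})$ has radius $\pi/2+O(\epsilon_j)$. By (c), $\Lambda_p$ therefore lies in an arc of $\partial\varphi(D_p)$ of length $\pi+O(\epsilon_j)$ with end points $z_\pm$. By (a), it lies in no open semicircle. Hence $A(p)$ is within $O(\epsilon_j)$ of $\{z_+,z_-\}$. By symmetry, so is $A(p')$.

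The two ends of the arc $\gamma([s_j,s_{j+1}])$ form such a pair, and every other point of the arc forms such a pair with one of its ends. Thus $A$ varies by $O(\epsilon_j)$ over the arc. It follows that $A(\gamma(s))$ converges to an antipodal pair. We normalise so that this pair is $\{0,\infty\}$ and $o=(0,1)$. Then $|\beta(s)|\to1$. Let $\theta(s)$ be a continuous argument of $\beta(s)$.

*Step 2: The charts.* Let $M$ be a Möbius map close to the identity. Suppose that $MA(\gamma(s))$ is within a small distance $\eta(s)$ of $\{0,\infty\}$. A map of the form (7.1) takes $M\varphi(D_{\gamma(s)})$ to a half-plane whose bisecting ray has argument close to $\theta(s)$. This map changes arguments by less than $1/10$ on $\{C\eta(s)<|z|<1/(C\eta(s))\}$. Consequently $M\varphi(D_{\gamma(s)})$ contains $\exp(\mathcal R_s)$, where
$$\mathcal R_s=\{|t|<\log(1/\eta(s))-C,\ |\theta-\theta(s)|<1\}.$$
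The inverse branch of this disc gives $\alpha_s:\mathcal R_s\to S$ with $M\circ\varphi\circ\alpha_s=\exp$.

By (c), $\alpha_s$ and $\alpha_{s'}$ agree on their common domain when $s'$ is near $s$. Their restrictions to the imaginary axis are therefore all parts of a single lift of the path $\theta\mapsto e^{i\theta}$. By uniqueness of lifts along horizontal segments, the maps $\alpha_s$ glue to one map $\alpha$ on $\bigcup_s\mathcal R_s$. Moreover, $\gamma(s)=\alpha(\zeta(s))$ with $|\zeta(s)-i\theta(s)|\leqslant1/10$.

If $\alpha$ were not injective, uniqueness of lifts would make it periodic in $\theta$, and $\gamma$ would stay in a compact set. The same would happen if $\theta(s)$ were bounded. Thus $\alpha$ is an exponential chart and $\theta(s)$ is unbounded. Replacing $z$ by $1/z$ if necessary, we assume it unbounded above.

*Step 3: The sizes of the charts.* Fix an integer $n_0\geqslant\theta(0)$. For $n\geqslant n_0$, let $\tau_n$ be the first time at which $\theta(s)=n$. Let $\eta_n$ be the sum of those $\epsilon_j$ for which $[s_j,s_{j+1}]$ meets $[\tau_n,\tau_{n+1}]$. Since $\theta$ varies by at most $2$ over $[s_j,s_{j+1}]$, each $\epsilon_j$ is counted at most four times. Hence $\sum\eta_n^a<\infty$.

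Apply Step 2 with a map $M$ taking $A(\gamma(\tau_n))$ to $\{0,\infty\}$. By Step 1, we may take $\eta(\tau_m)$ to be $C$ times the sum of the $\eta_i$ with $i$ between $m$ and $n$. Then $e^{-|m-n|}\eta(\tau_m)\leqslant C\sum_i\eta_ie^{-|i-n|}$. The rectangles $\mathcal R_{\tau_m}$, $m\geqslant n_0$, therefore cover $\{|t|+|\theta-n|/\nu<L_n\}$, where
$$e^{-L_n}=C\Big(e^{-(n-n_0)}+\sum_i\eta_i\,e^{-|i-n|}\Big).$$
In particular, $\sum e^{-aL_n}<\infty$.

For $n$ large, join $\gamma(\tau_n)$ to $\gamma(\tau_{n+1})$ by a straight segment in this chart. By Lemma 4.5, the segment has bounded $h$-length, and $R\geqslant L_n-C$ along it. By Lemma 7.1, $f(\gamma(\tau_n))\to o$. The concatenation of these segments satisfies condition (iii) of Proposition 6.3. $\square$

**Proof of Theorem 1.3:** Completeness is unchanged on passing to the universal cover, and $g$, $\Pi$ and $R$ are invariant under deck transformations. A divergent path in $S$ lifts to a divergent path. A path along which $R\to\infty$ projects to a divergent path in $S$. The theorem thus follows from Lemmata 7.2 and 7.3. $\square$

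### 7.3 Dependence on the Curvature.

**Proof of Theorem 1.4:** Put $\ell_j=j^{-1/\sqrt{1-k_0}}$ and $x_j=\sum_{i\geqslant j}\ell_i$. In the upper half-plane, choose finite ideal polygons $P_1\subset P_2\subset\cdots$ with the following properties:

(i) the line $\operatorname{Re}z=x_j$ is the leftmost edge of $P_j$;

(ii) every edge of $P_j$ is interior to $P_{j+1}$;

(iii) the union of the $P_j$ is $P=\{\operatorname{Re}z>0\}$.

Cut $P$ along all these edges. Along each edge of $P_j$, graft in a lune of angle $\theta_j\geqslant2$. This gives a simply connected Plateau problem $(S,\varphi)$. By the standard description of grafting [11], $g$ is hyperbolic on the polygonal pieces, and makes each lune a Euclidean strip $\mathbb R\times[0,\theta_j]$. The map $\Pi$ factors through the map $\pi:S\to P$ which collapses the strips, and it embeds each piece isometrically. In particular, the problem is not one of the three exceptional ones, and has a solution for every $k$.

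We choose the angles inductively so that $S\cong\mathbb C$. Given $\theta_1,\dots,\theta_{j-1}$, attach Euclidean half-planes to the edges of the grafted polygon $P_j$. The result is a complete simply connected surface of finite total curvature, hence conformally $\mathbb C$ by [10]. It contains a compact annulus of modulus $1$ surrounding all the annuli chosen before. Take $\theta_j$ so large that this annulus, and the disc it bounds, meet the half-planes only within distance $\theta_j$ of their edges. Then $S$ contains infinitely many disjoint annuli of modulus $1$ surrounding a fixed disc. By Grötzsch's inequality, $S$ is not $\mathbb D$.

Suppose that $\sum\ell_j^a<\infty$. Follow the line $\operatorname{Im}z=1$ towards the imaginary axis, crossing each strip perpendicularly. Along this divergent path, $\Pi$ is constant in the strips and travels a length $\ell_j$ between consecutive strips. Hence $\sum\delta_n^a\leqslant C\sum\ell_j^a<\infty$.

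Conversely, suppose that a divergent path $\gamma$ satisfies $\sum\delta_n^a<\infty$. Since $\theta_j\geqslant2$, each arc $\gamma([n,n+1])$ meets at most one polygonal piece. Its image under $\pi$ therefore also has diameter $\delta_n$, and $\pi\circ\gamma$ converges in the hyperbolic plane. Since $\pi:S\to P$ is proper, the limit lies on the imaginary axis.

For $j$ large, $\pi\circ\gamma$ thus crosses from $\operatorname{Re}z=x_j$ to $\operatorname{Re}z=x_{j+1}$, at bounded height, within the piece adjacent to both lines. The arcs meeting this piece have total diameter at least $c_\gamma\ell_j$, where $c_\gamma>0$ depends only on $\gamma$. They contribute at least $(c_\gamma\ell_j)^a$ to $\sum\delta_n^a$. Distinct pieces are met by distinct arcs, so $\sum\ell_j^a<\infty$.

By Theorem 1.3, the $k$-surface is complete exactly when $\sum_jj^{-\sqrt{1-k}/\sqrt{1-k_0}}$ diverges, that is, when $k\geqslant k_0$. $\square$

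## 8 - Bibliography.

[1] Au T. K.-K., Tam L.-F., Wan T. Y.-H., Hopf differentials and the images of harmonic maps, *Comm. Anal. Geom.* **10** (2002), arXiv:math/0005276

[2] Bonsante F., Seppi A., Smillie P., Completeness of convex entire surfaces in Minkowski 3-space, arXiv:2207.10019

[3] Coddington E. A., Levinson N., *Theory of ordinary differential equations*, McGraw-Hill, New York, (1955)

[4] Collin P., Rosenberg H., Construction of harmonic diffeomorphisms and minimal graphs, *Ann. of Math.* **172** (2010), 1879–1906

[5] Dumas D., Holonomy limits of complex projective structures, *Adv. Math.* **315** (2017), arXiv:1105.5102

[6] Epstein C. L., Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, Preprint, Princeton (1984)

[7] Gupta S., Harmonic maps and wild Teichmüller spaces, arXiv:1708.04780

[8] Gupta S., Mj M., Meromorphic projective structures, grafting and the monodromy map, arXiv:1904.03804

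[9] Han Z.-C., Tam L.-F., Treibergs A., Wan T., Harmonic maps from the complex plane into surfaces with nonpositive curvature, *Comm. Anal. Geom.* **3** (1995), 85–114

[10] Huber A., On subharmonic functions and differential geometry in the large, *Comment. Math. Helv.* **32** (1957), 13–72

[11] Kulkarni R. S., Pinkall U., A canonical metric for Möbius structures and its applications, *Math. Z.* **216** (1994), 89–129

[12] Labourie F., Surfaces convexes dans l'espace hyperbolique et $\mathbb{CP}^1$-structures, *J. London Math. Soc.* **45** (1992), 549–565

[13] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297

[14] Lehto O., *Univalent functions and Teichmüller spaces*, Graduate Texts in Mathematics, **109**, Springer, New York, (1987)

[15] Minsky Y., Harmonic maps, length, and energy in Teichmüller space, *J. Diff. Geom.* **35** (1992), 151–217

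[16] Osserman R., *A survey of minimal surfaces*, Dover, New York, (1986)

[17] Smith G., Pointed $k$-surfaces, *Bull. Soc. Math. France* **134** (2006), arXiv:math/0506233

[18] Smith G., On an Enneper-Weierstrass-type representation of constant Gaussian curvature surfaces in 3-dimensional hyperbolic space, arXiv:1404.5006

[19] Smith G., On the asymptotic geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space, arXiv:1908.04834

[20] Smith G., Möbius structures, hyperbolic ends and $k$-surfaces in hyperbolic space, arXiv:2104.03181

[21] Smith G., On quasicomplete $k$-surfaces in 3-dimensional space-forms, arXiv:2211.14868

[22] Strebel K., *Quadratic differentials*, Springer, Berlin, (1984)

[23] Wan T. Y.-H., Constant mean curvature surface, harmonic maps, and universal Teichmüller space, *J. Diff. Geom.* **35** (1992), 643–657

[24] Wan T. Y.-H., Au T. K.-K., Parabolic constant mean curvature spacelike surfaces, *Proc. Amer. Math. Soc.* **120** (1994), 559–564
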